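\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Asm}[Thm]{Assumption}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\def\bc{\mathbf{c}}\def\bmu{\boldsymbol{\mu}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dBL}{\mathrm{d}_{\mathrm{BL}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\epsilon}

\title{Speed and Selection of Long-Time Limits\\ in Potential Mean-Field Games}
\author{Claude}
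\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"ofer showed that equilibria of discounted potential mean-field games on the torus have square-integrable speed and accumulate only at critical points of a free energy. We sharpen both conclusions, assuming neither monotonicity nor uniqueness. For smooth potentials, the speed is $p$-integrable for every $p>1$, uniformly over all equilibria. Under H\"ofer's hypotheses, the initial distributions from which some equilibrium converges to a critical point of Morse index $k$ form a set of codimension at least $k$. It follows that, for almost every external field and almost every initial distribution, all equilibria converge exponentially fast to local minimizers. The range $p>1$ and the codimension are optimal. We also construct a smooth game in which an open set of initial distributions leads to a limit set consisting entirely of saddles.
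\end{abstract}

\section{Introduction}

Mean-field games (MFGs) were introduced by Lasry and Lions \cite{LL} and Huang, Malham\'e, and Caines \cite{HMC} to describe Nash equilibria in large populations; see \cite{CD} for a textbook account. Without monotonicity, a game may have many stationary equilibria, and many time-dependent equilibria may start from the same distribution. This paper concerns their long-time behavior in the discounted potential case.

We use the setting of H\"ofer \cite{H}. Fix $\rho,\nu>0$ and let $\T^d=(\R/2\pi\Z)^d$. Facing a flow of probability measures $\bmu=(\mu_t)_{t\ge0}$, a player minimizes
$$
\mathbb E\int_0^\infty e^{-\rho t}\Big(\frac12|\alpha_t|^2+f(X_t,\mu_t)\Big)\d t,\qquad \d X_t=\alpha_t\,\d t+\sqrt{2\nu}\,\d W_t,\quad X_0\sim\mu_0 .
$$
The flow is an \emph{equilibrium} if it is the flow of laws of an optimal state. Equivalently, its densities $m_t$ solve, together with a bounded function $u$,
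\begin{equation}\label{MFG}\tag{MFG}
-\partial_tu+\rho u-\nu\Delta u+\tfrac12|\nabla u|^2=f(x,\mu_t),\qquad \partial_tm-\nu\Delta m-\nabla\cdot(m\nabla u)=0 .
\end{equation}
An equilibrium that is constant in time is \emph{stationary}. We identify measures with their densities. When $f$ is the linear derivative of a potential $\cF$, the stationary equilibria are the critical points of the \emph{free energy}
$$
\Phi(m):=\rho\nu\,\Ent(m)+\frac{\nu^2}2\int\frac{|\nabla m|^2}m+\cF(m),\qquad \Ent(m):=\int m\log m .
$$
They are therefore the zeros of its gradient
$$
\Psi(m):=\Pi\Big[\rho\nu\log m-\nu^2\Delta\log m-\frac{\nu^2}2|\nabla\log m|^2+f(\cdot,m)\Big],
$$
where $\Pi$ subtracts the Lebesgue mean. Along an equilibrium, set
$$
q:=u+\nu\log m,\qquad \cQ(t):=\int|\nabla q_t|^2m_t,\qquad \cR(t):=\big(\cQ(t)+\|\Psi(m_t)\|_{H^{-1}}^2\big)^{1/2}.
$$
Since $\partial_tm=\nabla\cdot(m\nabla q)$, the number $\sqrt{\cQ}$ is the speed of the flow. The \emph{residual} $\cR$ measures both the speed and the failure of $\mu_t$ to be stationary. In particular, for the bounded Lipschitz metric,
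\begin{equation}\label{speed}
\dBL(\mu_s,\mu_t)\le\int_s^t\cR,\qquad 0<s\le t .
\end{equation}

H\"ofer proved that $\sqrt\cQ\in L^2(1,\infty)$. His main theorem \cite[Theorem 1.1]{H} deduces that $\sup_{s\le T}\dBL(\mu_t,\mu_{t+s})\to0$ as $t\uparrow\infty$ for each $T$, and that every weak limit point of $\bmu$ is stationary. Each of these statements leaves a question:
\begin{gather}
\text{How much can an equilibrium move over long periods of time?}\\
\text{Which stationary equilibria are actually reached?}
\end{gather}

Our answer to the second involves the Hessian of $\Phi$, which acts on mean-zero functions $h$ by
\begin{equation}\label{hess}
\langle\Psi'(m)h,h\rangle=\rho\nu\int\frac{h^2}m+\nu^2\int\Big|\nabla\frac hm\Big|^2m+\iint\delta_\mu f(x,m,y)h(x)h(y).
\end{equation}
For a stationary equilibrium $\bar m$, let $A:=-\nabla\cdot(\bar m\nabla\,\cdot\,)$. Let $\sigma_1\le\sigma_2\le\cdots\uparrow\infty$ and $(e_j)$ be the eigenvalues and eigenfunctions of the symmetric problem
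\begin{equation}\label{eig}
\Psi'(\bar m)e_j=\sigma_jA^{-1}e_j,\qquad\langle A^{-1}e_i,e_j\rangle=\delta_{ij}.
\end{equation}
The \emph{index} and the \emph{nullity} of $\bar m$ are the numbers of negative and of zero eigenvalues. We call $\bar m$ a \emph{saddle} if its index is positive, and \emph{nondegenerate} if its nullity is zero.

We also need a notion of small sets. Let $\cT_N\subset L^2(\T^d)$ be the space of real mean-zero trigonometric polynomials of degree at most $N$, and $d_N$ its dimension. A \emph{$k$-sheet} is a set
$$
\big\{y+g(y,a):y\in\cT_N^\perp,\ a\in[0,1]^{d_N-k}\big\},\qquad g\text{ Lipschitz with values in }\cT_N .
$$
A set of functions has \emph{codimension at least $k$} if countably many $k$-sheets cover it. It is \emph{negligible} if it is covered by countably many closed subsets of $L^2$, each of which, for some $N$, meets every translate of $\cT_N$ in a Lebesgue-null set. Sets of positive codimension are negligible. For a set of measures, these terms refer to its intersection with the set $\cP^2_+$ of positive $C^2$ densities. By Fubini's theorem, a random function whose nonconstant real Fourier coefficients are independent and absolutely continuous avoids any given negligible set almost surely. ``Almost every'' will mean ``outside a negligible set.''

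\begin{Thm}[Main result]\label{main}
Let Assumption \ref{asm} below hold.
\begin{enumerate}[(i)]
\item If $\cF$ is smooth, then for every $p>1$ there is a constant $C_p$ such that all equilibria satisfy $\int_1^\infty\cR^p\le C_p$. Consequently, for every $\delta\in(0,1)$,
$$
\lim_{t\uparrow\infty}\ \sup_{s>0}\ \frac{\dBL(\mu_t,\mu_{t+s})}{s^\delta}=0,\qquad\big|\{t\ge1:\cR(t)>\gamma\}\big|\le\frac{C_{1+\delta}}{\gamma^{1+\delta}}\quad(\gamma>0).
$$
\item Let $E_k$, $k\ge1$, be the set of initial distributions from which at least one equilibrium converges to a stationary equilibrium of index at least $k$. Then $E_k$ has codimension at least $k$. Moreover, $E_1$ is meagre in $\cP(\T^d)$.
\item Let $\bar m$ be a weak limit point of any equilibrium with $\mu_0\notin E_1$. If $\bar m$ has nullity at most one, or if $\cF$ is analytic, then $\bar m$ is not a saddle and $m_t\to\bar m$ in $C^2$. If $\bar m$ is nondegenerate, then
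$$
\|m_t-\bar m\|_{L^2}=O(e^{-\lambda t})\qquad\text{for every }\lambda<\sqrt{\rho^2/4+\sigma_1}-\rho/2 .
$$
\end{enumerate}
\end{Thm}

Square integrability gives the limit in (i) only for $\delta\ge1/2$. Part (i) requires no nondegeneracy, and it covers equilibria that do not converge. In (ii) and (iii), one exceptional set serves for all equilibria at once. The alternative in (iii) can be dropped after adding a generic external field.

\begin{Cor}\label{field}
Let Assumption \ref{asm} hold, and consider the game with cost $f(x,\mu)+V(x)$. For every mean-zero $V\in C^2(\T^d)$ outside a closed negligible set, and then for almost every $\mu_0$, every equilibrium converges exponentially fast to a nondegenerate local minimizer of the free energy of that game.
\end{Cor}

One would like to take $p=1$ in (i). One would also like to prove that, in every game and for almost every $\mu_0$, no limit point is a saddle. Both statements are false.

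\begin{Thm}[Optimality]\label{sharp}
\begin{enumerate}[(i)]
\item Let Assumption \ref{asm} hold, and let $\bar m$ be a nondegenerate stationary equilibrium of index $k\ge0$. There is an $L^2$-Lipschitz map $g$ with values in $\mathrm{span}(e_1,\dots,e_k)$ such that the following holds. For each small mean-zero $h_0\in C^2$ with $\langle A^{-1}e_j,h_0\rangle=0$ for $j\le k$, some equilibrium from $\bar m+h_0+g(h_0)$ converges to $\bar m$.
\item For all $d\ge1$ and $\rho,\nu>0$, there are a smooth potential satisfying Assumption \ref{asm} and a nonempty weakly open set $\mathcal O\subset\cP(\T^d)$ with the following property. From each $\mu_0\in\mathcal O$ there starts an equilibrium of infinite length whose limit set is a circle of saddles. One of these saddles has nullity exactly two.
\end{enumerate}
\end{Thm}

Thus the range of $p$, the codimension, and the bound on the nullity in Theorem \ref{main} are all optimal. Proposition \ref{Lp} gives a range of $p$ for finitely differentiable potentials; we do not prove that this range is optimal.

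As an illustration, take $\cF(\mu)=\iint\psi(x-y)\mu(\d x)\mu(\d y)$ with $\psi=\sum_j\hat\psi_je^{ij\cdot x}$ smooth and even. This potential is quadratic, hence analytic. By \eqref{hess}, the index of the uniform distribution is the number of $j\in\Z^d\setminus\{0\}$ with $2\hat\psi_j<-\nu(\rho+\nu|j|^2)$. If there is such a $j$, then for almost every $\mu_0$ all equilibria converge to nonuniform states.

Long-time results under monotonicity, or mild violations of it, are due to Cardaliaguet, Lasry, Lions, and Porretta \cite{CLLP} and Cirant and Porretta \cite{CP}, among others. For potential games with finitely many actions, a Lyapunov argument of Hamiltonian type appears in Hofbauer and Sorger \cite{HS}. Carmona, Cormier, and Soner \cite{CCS} construct equilibria converging to the uniform state of the subcritical Kuramoto MFG. Cirant and De Bernardi \cite{CDB} treat stationary states with positive Hessian, for local couplings and small discount. These two results are the precursors of the case $k=0$ of Theorem \ref{sharp}(i). Saddle avoidance is classical for gradient dynamics, see for instance \cite{PP}. There one pulls back a local invariant manifold by the flow map, and \eqref{MFG} has no flow map.

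We borrow several ideas. The reduction in Section \ref{sec:long} is Simon's \cite{S}, and the correction of the Lyapunov functional follows Haraux and Jendoubi \cite{HJ}. The convergence criteria in Proposition \ref{conv} are adaptations of these works and of \cite{HR,BP}. For Theorem \ref{main}(i), we replace the \L ojasiewicz inequality by Yomdin's bound on near-critical values \cite{Y,YC}. For part (ii), we combine an index computation with transversality in the spirit of Smale \cite{Sm}. The unique continuation argument goes back to Lions and Malgrange \cite{LM}, and was brought to finite-horizon MFGs by Briani and Cardaliaguet \cite{BC}. Our example combines a spiral valley, as in Palis and de Melo \cite{PdM}, with delayed loss of stability \cite{N}.

\medskip
The following hypothesis is that of \cite{H}. It is in force in Sections \ref{sec:long} and \ref{sec:basin}.

\begin{Asm}\label{asm}
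We have $f=\delta_\mu\cF$ for a functional $\cF:\cP(\T^d)\to\R$ that is bounded below. The cost $f$ is $C^2$ in $x$, with $\sup_\mu\|f(\cdot,\mu)\|_{C^2}<\infty$, and has a continuous linear derivative $\delta_\mu f(x,\mu,y)$. The derivatives $\nabla_x\delta_\mu f$, $\nabla_y\delta_\mu f$, $\partial_{x_i}\partial_{y_j}\delta_\mu f$, and $\Delta_y\delta_\mu f$ exist and are jointly continuous.
\end{Asm}

We say that $\cF$ is \emph{of class $C^\ell$} if $m\mapsto f(\cdot,m)$ is a $C^{\ell-1}$ map from the positive densities in the H\"older space $C^{5/2}$ into $C^{1/2}$. It is \emph{smooth} if this holds for all $\ell$, and \emph{analytic} if that map is real analytic. Assumption \ref{asm} implies class $C^2$.

\medskip
{\bf Structure.} Section \ref{sec:long} proves Theorem \ref{main}(i). Section \ref{sec:basin} proves the remaining parts of that theorem, as well as Corollary \ref{field} and Theorem \ref{sharp}(i). Section \ref{sec:ex} contains the example. The appendices prove two parabolic lemmas.

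\medskip
{\bf Notation.} For $s=-1,0,1$, $H^s$ is the Sobolev space of \emph{mean-zero} distributions on $\T^d$, with norm $\|h\|_s=\|(-\Delta)^{s/2}h\|_{L^2}$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $\pi_N$ is the orthogonal projection onto $\cT_N$. Subscripts $t$ denote evaluation at time $t$. We write $\mu(\phi)=\int\phi\,\d\mu$ and $\KL(m|p)=\int m\log(m/p)$. Positive constants $c,C$ may change from line to line.

\section{Long-time behavior}\label{sec:long}

Let $\cM$ be the set of all equilibria, with the topology of locally uniform convergence in $\dBL$. The following lemma is proved in Appendix \ref{app:reg}.

\begin{Lem}[A priori estimates]\label{reg}
\begin{enumerate}[(i)]
\item Uniformly over $\cM$, we have $\|u_t\|_{C^{7/2}}\le C$ for $t\ge0$, and $\|m_t\|_{C^{7/2}}+\|1/m_t\|_\infty\le C$ for $t\ge1$. The map $t\mapsto(u_t,m_t)$ is continuously differentiable into $C^1$ for $t>0$. If $m_0\in\cP^2_+$, then $\sup_{t\ge0}\|m_t\|_{C^1}\le C\|m_0\|_{C^2}$.
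\item The set $\cM$ is compact. As elements of $C^3$, both $u_t$ (for $t\ge0$) and $m_t$ (for $t>0$) depend continuously on $(t,\bmu)$.
\end{enumerate}
\end{Lem}

Hence $\cK:=\{m_1:\bmu\in\cM\}$ is compact in $C^3$, and the weak and $C^3$ topologies agree on it. It contains all stationary equilibria and all $m_t$ with $t\ge1$.

From \cite[Lemma 2.2, Proposition 2.3 and its proof]{H} we take the identities
\begin{equation}\label{mq}
\partial_tm=\nabla\cdot(m\nabla q),\qquad\Pi\partial_tq=\Pi\big[\rho q+\tfrac12|\nabla q|^2\big]-\Psi(m),\qquad\frac{\d}{\d t}\Big(\Phi(m_t)-\frac12\cQ\Big)=-\rho\cQ .
\end{equation}
We first modify the last functional so that it dissipates the whole residual.

\begin{Prop}\label{lyap}
For each equilibrium there is a $C^1$ function $\cL$ on $[1,\infty)$ with
$$
\dot\cL\le-c\cR^2,\qquad|\cL(t)-\Phi(m_t)|\le C\cR(t)^2,
$$
where $c,C$ do not depend on the equilibrium. In particular, for every closed set $J\subset[1,\infty)$,
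\begin{equation}\label{level}
c\int_J\cR^2\le|\cL(J)| .
\end{equation}
\end{Prop}

\begin{proof}
Put $\zeta=(-\Delta)^{-1}\Pi q$ and $\mathcal C=\langle\zeta,\Psi(m)\rangle$, so that $|\mathcal C|\le C\cR^2$. By \eqref{mq} and the symmetry of $\Psi'(m)$,
$$
\dot{\mathcal C}=-\|\Psi(m)\|_{-1}^2+\big\langle\rho q+\tfrac12|\nabla q|^2,(-\Delta)^{-1}\Psi(m)\big\rangle+\langle\Psi'(m)\zeta,\partial_tm\rangle .
$$
Since $\nabla q$ is bounded, the middle term is at most $C\sqrt\cQ\,\|\Psi(m)\|_{-1}$. Since $m\in\cK$, we have $\|\Psi'(m)\zeta\|_1\le C\|\zeta\|_{W^{3,2}}\le C\sqrt\cQ$. Also $\|\partial_tm\|_{-1}\le C\sqrt\cQ$. Thus $\dot{\mathcal C}\le-\frac12\|\Psi(m)\|_{-1}^2+C\cQ$, and $\cL:=\Phi(m_t)-\frac12\cQ+\eps\,\mathcal C$ works for small $\eps>0$. As $\cL$ is monotone, $\int_J|\dot\cL|=|\cL(J)|$.
\end{proof}

By Lemma \ref{reg}, $\cR$ and $\cL$ are uniformly bounded on $[1,\infty)$, so $\int_1^\infty\cR^2\le C$. To do better, we show that $\cL$ takes few values while $\cR$ is small.

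\begin{Lem}[Reduction]\label{red}
Let $\bar m$ be stationary, and let $P$ be the $L^2$-orthogonal projection onto $Z:=\ker\Psi'(\bar m)$. There are a $C^{5/2}$-neighborhood $O$ of $\bar m$ and a $C^1$ family of densities $m^\xi$, defined near a closed ball $B\subset Z$ about $0$, with the following properties. We have $m^0=\bar m$. For $m\in O$, the point $\xi:=P(m-\bar m)$ lies in $B$, and $\varphi(\xi):=\Phi(m^\xi)$ satisfies
\begin{equation}\label{redest}
\|m-m^\xi\|_1+|\nabla\varphi(\xi)|\le C\|\Psi(m)\|_{-1},\qquad|\Phi(m)-\varphi(\xi)|\le C\|\Psi(m)\|_{-1}^2 .
\end{equation}
If $\cF$ is of class $C^\ell$ or analytic, so is $\varphi$.
\end{Lem}

\begin{proof}
The operator $\Psi'(\bar m)$ is symmetric and elliptic. It is Fredholm of index zero on mean-zero functions, both from $C^{5/2}$ to $C^{1/2}$ and from $H^1$ to $H^{-1}$, with the same kernel. Set $\Theta(m)=(1-P)\Psi(m)+P(m-\bar m)$. Then $\Theta'(\bar m)=\Psi'(\bar m)+P$ is an isomorphism in both senses, and we define $m^\xi=\Theta^{-1}(\xi)$ by the inverse function theorem in H\"older spaces. We have $P(m^\xi-\bar m)=\xi$ and $\Psi(m^\xi)\in Z$. Therefore $\nabla\varphi(\xi)=\Psi(m^\xi)$, which gives the regularity of $\varphi$.

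As an operator from $H^1$ to $H^{-1}$, $\Psi'(m)$ depends continuously on $m\in C^{5/2}$. Hence, near $\bar m$,
$$
\|m-m'\|_1\le C\|\Theta(m)-\Theta(m')\|_{-1},\qquad\|\Psi(m)-\Psi(m')\|_{-1}\le C\|m-m'\|_1 .
$$
Since $\Theta(m)-\Theta(m^\xi)=(1-P)\Psi(m)$, we get $\|m-m^\xi\|_1\le C\|\Psi(m)\|_{-1}$. It follows that $\|\Psi\|_{-1}\le C\|\Psi(m)\|_{-1}$ on the segment from $m^\xi$ to $m$. Evaluating at $m^\xi$ and integrating along the segment gives \eqref{redest}.
\end{proof}

We use Yomdin's theorem in the following form \cite[Chapter 1]{YC}. \emph{If $\mathsf p$ is a polynomial on $\R^n$, then the values of $\mathsf p$ at the points of a ball of radius $r$ where $|\nabla\mathsf p|\le\gamma$ are covered by $C(n,\deg\mathsf p)$ intervals of length $\gamma r$.}

\begin{Prop}\label{Lp}
Let $\cF$ be of class $C^\ell$, $\ell\ge2$, and let all stationary equilibria have nullity at most $n$, where $n\ge1$. Then
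$$
\sup_{\bmu\in\cM}\int_1^\infty\cR^p<\infty\qquad\text{for every }p>1+\frac{n-1}{\ell-1}.
$$
\end{Prop}

\begin{proof}
Finitely many neighborhoods $O$ from Lemma \ref{red} cover the stationary equilibria. On the rest of $\cK$, the norm $\|\Psi\|_{-1}$ has a positive lower bound. So, for small $\gamma$, if $t\ge1$ and $\cR(t)\le\gamma$, then $m_t$ lies in one of these neighborhoods. By Proposition \ref{lyap} and \eqref{redest}, $\cL(t)$ is then within $C\gamma^2$ of a value $\varphi(\xi)$ with $\xi\in B$ and $|\nabla\varphi(\xi)|\le C\gamma$.

Let $r=\gamma^{1/(\ell-1)}\ge\gamma$, and cover $B$ by at most $Cr^{-n}$ balls of radius $r$. On each of them, the Taylor polynomial $\mathsf p$ of $\varphi$ of degree $\ell-1$ satisfies $|\varphi-\mathsf p|\le C\gamma r$ and $|\nabla\varphi-\nabla\mathsf p|\le C\gamma$. By Yomdin's theorem, all the values $\cL(t)$ in question lie in $Cr^{-n}$ intervals of length $C\gamma r$. Now \eqref{level} gives
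$$
\int_{\{t\ge1:\,\cR(t)\le\gamma\}}\cR^2\le C\gamma^{\kappa},\qquad\kappa:=1-\frac{n-1}{\ell-1}.
$$
For $p<2$ and large $i$, the integral of $\cR^p$ over $\{2^{-i-1}<\cR\le2^{-i}\}$ is therefore at most $C2^{i(2-p-\kappa)}$. This is summable when $p>2-\kappa$. The times at which $\cR$ is not small, and the exponents $p\ge2$, are handled by the uniform $L^2$ and $L^\infty$ bounds on $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The nullity is upper semicontinuous, hence bounded on the compact set of stationary equilibria. Apply Proposition \ref{Lp} with $\ell$ large. The two consequences follow from \eqref{speed} with H\"older's inequality, and from Chebyshev's inequality.
\end{proof}

\begin{Prop}\label{conv}
Let $\bar m$ be a limit point of an equilibrium. If $\bar m$ has nullity at most one, or if $\cF$ is analytic, then $m_t\to\bar m$ in $C^2$.
\end{Prop}

\begin{proof}
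\emph{Step 1.} Suppose that a limit point $m^*$ has a $C^{5/2}$-neighborhood $O^*$ on which
\begin{equation}\label{loj}
|\Phi(m)-\Phi(m^*)|\le C\|\Psi(m)\|_{-1}^{1+\beta}\qquad\text{for some }\beta\in(0,1].
\end{equation}
Choose $r>0$ such that the points of $\cK$ within $\dBL$-distance $r$ of $m^*$ lie in $O^*$, and let $J=\{t\ge1:\dBL(m_t,m^*)\le r\}$. By \eqref{level} and \eqref{loj}, $\int_{J\cap\{\cR\le\gamma\}}\cR^2\le C\gamma^{1+\beta}$ for $\gamma\le1$. Dyadic summation gives $\int_J\cR<\infty$. By \eqref{speed}, the equilibrium crosses each annulus $\{r'/2\le\dBL(\cdot,m^*)\le r'\}$, $r'\le r$, only finitely often. So it converges to $m^*$.

\emph{Step 2.} If $\cF$ is analytic, \L ojasiewicz's inequality \cite{L} states that $|\varphi-\varphi(0)|\le C|\nabla\varphi|^{1+\beta}$ near $0$, for some $\beta\in(0,1]$. With \eqref{redest}, this gives \eqref{loj} at $\bar m$.

\emph{Step 3.} Let the nullity be at most one, and suppose that the equilibrium does not converge. Its limit set is compact and connected, so it contains a connected subset of $O$ with more than one point. Limit points are stationary by \cite[Theorem 1.1]{H}. By \eqref{redest}, each stationary point in $O$ is of the form $m^\xi$ with $\nabla\varphi(\xi)=0$. Hence $\dim Z=1$, and the limit set contains an arc $\{m^\xi:\xi\in I\}\subset O$, where $I$ is an open interval on which $\varphi$ is constant. At a point of this arc, \eqref{redest} gives \eqref{loj} with $\beta=1$. Step 1 yields a contradiction.
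\end{proof}

\section{Basins of stationary equilibria}\label{sec:basin}

\subsection{The linearized system}

For $\eta\in\R$, let $X_\eta$ and $Y_\eta$ be the spaces of pairs $w$ such that each component of $e^{-\eta t}w$ belongs to
$$
L^2(\R_+;H^1)\cap W^{1,2}(\R_+;H^{-1})\qquad\text{and}\qquad L^2(\R_+;H^{-1}),
$$
respectively. For $w\in X_\eta$, the function $e^{-\eta t}w_t$ is continuous in $L^2$, is bounded there by $C\|w\|_{X_\eta}$, and tends to zero.

Let $\bc=(b,b',a,K)$ consist of two vector fields, a function, and an integral kernel, all bounded and time-dependent. For $w=(v,h)$, define
$$
D_\bc w:=\Big(\Pi\big[-\partial_tv+\rho v-\nu\Delta v+b\cdot\nabla v-Kh\big],\ \ \partial_th-\nu\Delta h-\nabla\cdot(b'h+a\nabla v)\Big),
$$
and $\hat D_\bc w:=(D_\bc w,h_0)$. The operator $\hat D_\bc:X_\eta\to Y_\eta\times H^0$ is Lipschitz in $\bc$ for the supremum norm. The difference $w=(\Pi(u-\tilde u),m-\tilde m)$ of two equilibria solves $D_\bc w=0$ with
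$$
\bc=\bc(\bmu,\tilde\bmu):=\Big(\frac{\nabla u+\nabla\tilde u}2,\ \nabla u,\ \tilde m,\ \int_0^1\delta_\mu f\big(x,\tau\mu_t+(1-\tau)\tilde\mu_t,y\big)\d\tau\Big).
$$
If both start in $\cP^2_+$, then $w\in X_\eta$ for all $\eta>0$, by Lemma \ref{reg}.

Fix a stationary equilibrium $(\bar u,\bar m)$, and put $\bar\bc=\bc(\bar m,\bar m)$. We write $h^j=\langle A^{-1}e_j,h\rangle$ for the coordinates of $h$ in the basis \eqref{eig}.

\begin{Lem}\label{const}
Let $\eta<\rho/2$, suppose that $\eta^2-\rho\eta$ is not an eigenvalue, and let $k$ be the number of $j$ with $\sigma_j<\eta^2-\rho\eta$. For all $g\in Y_\eta$ and $\mathsf h\in H^0$, there is a unique $w\in X_\eta$ with $D_{\bar\bc}w=g$ and $h_0^j=\mathsf h^j$ for $j>k$. It satisfies $\|w\|_{X_\eta}\le C(\|g\|_{Y_\eta}+\|\mathsf h\|_0)$. In particular, $\hat D_{\bar\bc}$ is injective and Fredholm of index $-k$.
\end{Lem}

\begin{proof}
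Put $\chi=v+\nu\Pi(h/\bar m)$. Since $\nabla\bar u=-\nu\nabla\log\bar m$, the system $D_{\bar\bc}w=(g_1,g_2)$ becomes
$$
\partial_th+A\chi=g_2,\qquad\partial_t\chi-\rho\chi+\Psi'(\bar m)h=-g_1+\nu\Pi(g_2/\bar m).
$$
These changes of unknown and of right-hand side are isomorphisms of $X_\eta$ and $Y_\eta$.

Let $\omega_j=(1+|\sigma_j|)^{1/2}$. By \eqref{hess} and \eqref{eig}, $\|h\|_s^2\asymp\sum_j\omega_j^{1+s}|h^j|^2$ for $s=\pm1$, and also for $s=0$ by interpolation. By duality, the coordinates $\chi^j:=\langle\chi,e_j\rangle/\omega_j$ satisfy the same equivalences. For $y_j=(h^j,\chi^j)$, the system decouples into
$$
\dot y_j=M_jy_j+\gamma_j,\qquad M_j=\begin{pmatrix}0&-\omega_j\\-\sigma_j/\omega_j&\rho\end{pmatrix},\qquad\sum_j\int_0^\infty e^{-2\eta t}|\gamma_j|^2\asymp\|g\|_{Y_\eta}^2 .
$$
The eigenvalues of $M_j$ are $\rho/2\pm\sqrt{\rho^2/4+\sigma_j}$. For $j\le k$, both have real part greater than $\eta$. There is then exactly one solution with $e^{-\eta t}y_j\in W^{1,2}$, and no initial value can be imposed. For $j>k$, exactly one eigenvalue is less than $\eta$, and its eigenvector has a nonzero first component. There is then exactly one such solution for each value of $h_0^j$, and
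$$
\int_0^\infty e^{-2\eta t}\big(\omega_j^2|y_j|^2+|\dot y_j|^2\big)\le C\Big(\int_0^\infty e^{-2\eta t}|\gamma_j|^2+\omega_j|h_0^j|^2\Big).
$$
The constant is uniform in $j$. Indeed, in the time variable $\omega_jt$, the function $e^{-\eta t}y_j$ solves a system with matrix $(M_j-\eta)/\omega_j$. This matrix converges to $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$, for which the problem is also uniquely solvable. Summing over $j$ proves the lemma.
\end{proof}

To carry this index back to time zero, we need unique continuation. The next lemma is proved in Appendix \ref{app:uc}.

\begin{Lem}\label{uc}
Let $w_+,w_-\in L^2_{\rm loc}(\R;W^{1,2}(\T^d))$ vanish for $t<0$ and satisfy
$$
\sum_\pm\|(\partial_t\pm\nu\Delta)w_\pm\|_{L^2}\le C\sum_\pm\|w_\pm\|_{W^{1,2}}\qquad\text{for a.e. }t .
$$
Then $w_+=w_-=0$.
\end{Lem}

\begin{Lem}\label{fred}
Let $\eta,k$ be as in Lemma \ref{const}. Let $\eps>0$ be such that $\hat D_{\bc'}$ is Fredholm of index $-k$ whenever $\|\bc'-\bar\bc\|_\infty\le\eps$. Suppose that an equilibrium $\bmu$ starts in $\cP^2_+$, and that $\bc=\bc(\bmu,\bmu)$ is within $\eps$ of $\bar\bc$ for $t\ge T$. Then $\hat D_\bc$ is Fredholm of index $-k$, and $D_\bc$ is onto $Y_\eta$.
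\end{Lem}

\begin{proof}
\emph{Step 1. The index.} Let $\bc'$ equal $\bar\bc$ for $t<T$ and $\bc$ for $t\ge T$. The embedding of $X_\eta$ into $L^2$ of a bounded time interval is compact. Using also $\nabla u\cdot\nabla v=\nabla\cdot(v\nabla u)-v\Delta u$, we see that $\hat D_\bc-\hat D_{\bc'}$ is compact, except for the term
$$
Gv:=-\nabla\cdot\big(\mathbf 1_{t<T}(m-\bar m)\nabla v\big)
$$
in the second equation. Let $\zeta$ solve $\partial_t\zeta-\nu\Delta\zeta=Gv$ with $\zeta_0=0$. Let $\vartheta(t)$ be a smooth compactly supported cutoff equal to one on $[0,T]$. The map $S(v,h)=(v,h+\vartheta\zeta)$ is an isomorphism of $X_\eta$, and $\hat D_{\bc'}S-\hat D_\bc$ is compact. So $\hat D_\bc$ has index $-k$.

\emph{Step 2. Surjectivity.} The range of $D_\bc$ has finite codimension, and hence is closed. Let $(\alpha,\beta)$, with $e^{\eta t}\alpha,e^{\eta t}\beta\in L^2(\R_+;H^1)$, annihilate it. No initial condition is imposed on the test pairs $w$. Therefore $\alpha$ and $\beta$, extended by zero to $t<0$, satisfy on all of $\R\times\T^d$
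$$
\partial_t\alpha-\nu\Delta\alpha=-\rho\alpha+\nabla\cdot(\alpha\nabla u+m\nabla\beta),\qquad\partial_t\beta+\nu\Delta\beta=\Pi\big[\nabla u\cdot\nabla\beta-K^\top\alpha\big].
$$
In particular, they are continuous in $L^2$ and vanish at $t=0$. The substitution $\tilde\alpha=\alpha+m\beta/(2\nu)$ removes the second-order coupling:
$$
(\partial_t-\nu\Delta)\tilde\alpha=-\rho\alpha+\nabla\cdot(\alpha\nabla u)+\frac1{2\nu}\big[m(\partial_t+\nu\Delta)\beta+\beta\,\nabla\cdot(m\nabla u)\big].
$$
Since $m$ and $\nabla u$ are bounded in $C^1$, Lemma \ref{uc} applies to $(\beta,\tilde\alpha)$. Hence $\alpha=\beta=0$.
\end{proof}

\subsection{Codimension of the basins}

\begin{Prop}\label{basin}
Let $\bar m$ have index $k\ge1$. There is $r>0$ such that, for every $T\ge0$, the set
$$
\{\mu_0:\bmu\in\cM,\ \dBL(\mu_t,\bar m)\le r\text{ for all }t\ge T\}
$$
is compact and has codimension at least $k$.
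\end{Prop}

\begin{proof}
Compactness follows from Lemma \ref{reg}(ii).

\emph{Step 1. Choice of $r$.} Fix $0<\eta'<\eta<\rho/2$ with $\eta^2-\rho\eta>\sigma_k$. Lemma \ref{const} applies to both weights, with the same $k$. Choose $\eps>0$ such that, for both weights and $\|\bc-\bar\bc\|_\infty\le\eps$, the operator $\hat D_\bc$ has index $-k$ and satisfies $\|w\|\le C\|\hat D_\bc w\|$. Applying Lemma \ref{reg}(ii) to time shifts, we find $r>0$ such that
$$
\|\bc(\bmu,\tilde\bmu)_t-\bar\bc\|_\infty\le\eps\qquad(t\ge T+1)
$$
whenever both equilibria stay within distance $r$ of $\bar m$ after time $T$. Fix $M<\infty$, and let $\mathcal S$ be the set of such equilibria with $m_0\in\cP^2_+$ and $\|m_0\|_{C^2}\le M$.

\emph{Step 2. Differences almost solve the linearized system.} Let $w=(v,h)$ be the difference of $\bmu,\tilde\bmu\in\mathcal S$, and let $\bc=\bc(\bmu,\tilde\bmu)$. Step 1 bounds the $X_{\eta'}$ norm of $w_{T+1+\cdot}$ by $C\|h_{T+1}\|_0$. Hence $\|w\|_{X_{\eta'}}\le C\|w\|_{X_\eta}$. Fix $\bmu^*\in\mathcal S$, and put $\bc^*=\bc(\bmu^*,\bmu^*)$. Since $D_\bc w=0$,
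\begin{equation}\label{almost}
\|D_{\bc^*}w\|_{Y_\eta}\le C\sup_{t\ge0}\Big(e^{-(\eta-\eta')t}\|\bc_t-\bc^*_t\|_\infty\Big)\|w\|_{X_\eta}.
\end{equation}
The supremum tends to zero as $\bmu,\tilde\bmu\to\bmu^*$ in $\mathcal S$. Indeed, the coefficients are uniformly bounded, and they converge locally uniformly in time by Lemma \ref{reg}. Near $t=0$, we use the $C^1$ bound on $m_t$ to turn weak convergence into uniform convergence.

\emph{Step 3. A local sheet.} By Lemma \ref{fred}, the range of $\hat D_{\bc^*}$ is closed and of finite codimension, and together with $\{0\}\times H^0$ it spans $Y_\eta\times H^0$. By density, $H^0$ may be replaced here by $\cT_N$ for some $N$. Thus $w\mapsto(D_{\bc^*}w,(1-\pi_N)h_0)$ is onto $Y_\eta\times(1-\pi_N)H^0$. Its index is $d_N-k$, so this is the dimension of its kernel. Choose a bounded linear map $\Lambda:X_\eta\to\R^{d_N-k}$ that is injective on the kernel. Then
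$$
\|w\|_{X_\eta}\le C\big(\|D_{\bc^*}w\|_{Y_\eta}+\|(1-\pi_N)h_0\|_0+|\Lambda w|\big)\qquad\text{for all }w\in X_\eta .
$$
For differences of equilibria in a small neighborhood of $\bmu^*$ in $\mathcal S$, the first term is absorbed by \eqref{almost}. Let $a(\bmu)$ be the image under $\Lambda$ of the difference of $\bmu$ and $\bmu^*$; this is a bounded function of $\bmu\in\mathcal S$. On the neighborhood, we obtain
$$
\|\pi_N(m_0-\tilde m_0)\|_0\le C\big(\|(1-\pi_N)(m_0-\tilde m_0)\|_0+|a(\bmu)-a(\tilde\bmu)|\big).
$$
So $\pi_Nm_0$ is a Lipschitz function of $((1-\pi_N)m_0,a(\bmu))$. Extending this function and rescaling $a$, we see that these initial densities lie in a $k$-sheet.

Since $\mathcal S$ is a separable metric space, countably many such neighborhoods cover it. Finally, take the union over $M\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Cover the stationary equilibria of index at least $k$ by countably many open balls, with centers among them and radii given by Proposition \ref{basin}. An equilibrium converging to one of them eventually stays in one of these balls. Hence $E_k$ lies in a countable union of compact sets of codimension at least $k$.

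Every nonempty open subset of $\cP(\T^d)$ contains a $C^2$-ball of $\cP^2_+$. Such a ball carries a random density with independent, absolutely continuous, nonconstant Fourier coefficients, so it is not negligible. The compact sets above therefore have empty interior, and $E_1$ is meagre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Proposition \ref{conv} gives $m_t\to\bar m$ in $C^2$. Since $\mu_0\notin E_1$, the limit is not a saddle.

If it is nondegenerate, then $\sigma_1>0$. For $0<\lambda<\sqrt{\rho^2/4+\sigma_1}-\rho/2$, Lemma \ref{const} shows that $\hat D_{\bar\bc}$ is an isomorphism for both weights $-\lambda$ and $\rho/4$. The same is true of $\hat D_\bc$, where $\bc=\bc(\bmu_{T+\cdot},\bar m)$ and $T$ is large. The difference of $\bmu_{T+\cdot}$ and $\bar m$ lies in $X_{\rho/4}$. By uniqueness in that space, it coincides with the solution in $X_{-\lambda}$ that has the same initial value $h_0$. This gives the rate.
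\end{proof}

\subsection{Nondegenerate equilibria}

\begin{proof}[Proof of Corollary \ref{field}]
The cost $f+V$ satisfies Assumption \ref{asm}. Its stationary equilibria are the solutions of $\Psi(m)=-V$, and the Hessian does not involve $V$. By Theorem \ref{main}, it suffices to show that the fields admitting a degenerate solution form a closed negligible set.

For $\|V\|_{C^2}\le M$, Lemma \ref{reg} places all solutions in a compact set of positive $C^{5/2}$ densities. Let $\mathcal D$ be the compact subset on which $\Psi'(m)$ is not invertible. Closedness follows from this compactness.

The range of $\Psi'(m)$ is the annihilator of its finite-dimensional kernel. So, for large $N$, the operator $(1-\pi_N)\Psi'(m)$ is onto the mean-zero $C^{1/2}$ functions orthogonal to $\cT_N$. This property is open in $m$ and monotone in $N$, so a single $N$ works in a neighborhood of $\mathcal D$. There, each level set of $(1-\pi_N)\Psi$ is a $C^1$ manifold of dimension $d_N$. Its points in $\mathcal D$ form a compact set of critical points of the restriction of $\pi_N\Psi$. By Sard's theorem in equal dimensions, the compact set $-\Psi(\mathcal D)$ meets every translate of $\cT_N$ in a null set. Take the union over $M\in\mathbb N$.
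\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Lemma \ref{const} applies with $\eta=0$. For $u=\bar u+v$ and $m=\bar m+h$, the system \eqref{MFG} reads, up to a function of time in the first equation,
$$
D_{\bar\bc}w=\mathcal N(w):=\Big(\Pi\big[f(\cdot,\bar m+h)-f(\cdot,\bar m)-\bar Kh-\tfrac12|\nabla v|^2\big],\ \nabla\cdot(h\nabla v)\Big),
$$
where $\bar K=\delta_\mu f(\cdot,\bar m,\cdot)$. For $\delta<\min\bar m$, the set $\mathcal B=\{w:\|w\|_{X_0}+\|\nabla v\|_\infty+\|h\|_\infty\le\delta\}$ is closed in $X_0$. As $\delta\downarrow0$, the Lipschitz constant of $\mathcal N$ from $\mathcal B\subset X_0$ to $Y_0$ tends to zero. Moreover, $\mathcal N(w)=(g_1,\nabla\cdot G)$ with $\|g_1\|_\infty+\|G\|_\infty=o(\delta)$.

Given $w\in\mathcal B$, let $w'=(v',h')$ solve $D_{\bar\bc}w'=\mathcal N(w)$ with $h'_0-h_0\in\mathrm{span}(e_1,\dots,e_k)$, where $h_0$ is the datum in the theorem. By Lemma \ref{const}, $\|w'\|_{X_0}\le o(\delta)+C\|h_0\|_\infty$. The same bound follows for $\|\bar Kh'\|_\infty$ and, since $e_j\in C^2$, for $\|h'_0\|_\infty$. The interior gradient estimate for the first equation then gives this bound for $\|\nabla v'\|_\infty$. The local maximum estimate for the second equation gives it for $\|h'\|_\infty$; see \cite[Chapters III--IV]{LSU}.

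For small $\delta$ and $\|h_0\|_\infty\le c\delta$, the map $w\mapsto w'$ is thus a contraction of $\mathcal B$. Its fixed point is $L^2$-Lipschitz in $h_0$. It solves \eqref{MFG} up to a bounded function $l(t)$ on the right of the first equation, which we remove by subtracting $\int_t^\infty e^{-\rho(s-t)}l(s)\d s$ from $u$. Since the fixed point lies in $X_0$, we have $m_t\to\bar m$ in $L^2$.
\end{proof}

\section{A circle of saddles}\label{sec:ex}

This section proves Theorem \ref{sharp}(ii). We take $d=1$ until the last paragraph. The equilibrium will move slowly down a spiral valley. Two transverse modes take turns being slightly unstable, but each is strongly damped during part of every revolution.

\subsection{The potential}

Let $U$ be a smooth function of finitely many trigonometric moments, and let $\delta U(\mu,\cdot)$ be its linear derivative, as given by the chain rule. Define
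\begin{equation}\label{FU}
\cF(\mu):=\rho U(\mu)+\int\Big(-\nu\,\partial_x^2\delta U+\frac12|\partial_x\delta U|^2\Big)\d\mu .
\end{equation}
This is again a smooth function of finitely many trigonometric moments. So it is smooth and satisfies Assumption \ref{asm}. With $G:=U+\nu\Ent$, an integration by parts gives
\begin{equation}\label{PhiG}
\Phi=\rho G+\frac12\int|\partial_x\delta G|^2m .
\end{equation}
The McKean--Vlasov equation
\begin{equation}\label{MV}
\partial_tm=\nu\partial_x^2m+\partial_x(m\,\partial_x\delta U)=\partial_x(m\,\partial_x\delta G)
\end{equation}
has a unique global solution from each $\mu_0$, and this solution is an equilibrium. Indeed, let $u_t=\delta U(\mu_t,\cdot)$. Differentiating \eqref{FU} gives
$$
f(x,\mu_t)=\rho u-\nu\partial_x^2u+\frac12|\partial_xu|^2+\int\big(-\nu\partial_y^2+\partial_yu\,\partial_y\big)\delta^2U(\mu_t,x,y)\,\mu_t(\d y),
$$
and the last integral equals $-\partial_tu$ by \eqref{MV}.

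We choose four parameters in order: $\eps$ small, $a$ small, $\theta_0$ large, and $\delta$ small. Throughout, $\eps<\min(\nu/2,\rho/4)$, and the constants $c,C$ depend only on $\nu$. Put
$$
\phi=(\cos4x,\sin4x),\qquad z=\mu(\phi)\in\R^2\simeq\mathbb C,\qquad y_j=\mu(\cos jx)\quad(j=1,2).
$$
For $|z|\le1/2$, let $p_z\propto e^{\beta(z)\cdot\phi}$ be the density of this form with $p_z(\phi)=z$. Let $\Gamma(z)=\Ent(p_z)$, extended smoothly to $\R^2$. Then $\nabla\Gamma=\beta$, $\beta(0)=0$, $D^2\Gamma(0)=2\,\mathrm{Id}$, and $\Ent(m)-\Gamma(z)=\KL(m|p_z)$.

The formula
$$
z=a\Big(1+\frac1{\theta+s}\Big)e^{i\theta},\qquad\theta>10,\quad|s|<2,
$$
defines coordinates on a spiral strip, because $4<2\pi$. Let $g=e^{-\theta}(1+s^2)$ for $\theta\ge12$ and $|s|\le1$. Cut it off smoothly in $(\theta,s)$ so that it vanishes for $\theta\le11$ and for $|s|\ge3/2$, and extend it by zero. The derivatives of the coordinates grow polynomially in $\theta$. Hence $g$ is smooth on $\R^2$ and flat on the circle $|z|=a$. Differentiating along the two coordinate directions gives, for $\theta>\theta_0-1$ and $|s|<1$,
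\begin{equation}\label{gradg}
\frac ca\,e^{-\theta}(1+|s|\theta^2)\le|\nabla g|\le\frac Ca\,\theta^2e^{-\theta}\le a .
\end{equation}

Let $\chi_1:\R^2\to[0,1]$ be smooth, with $|\nabla\chi_1|\le C/a$. For $|z|\ge a/2$, we require $\chi_1=1$ when $\mathrm{Re}\,z\ge0$, and $\chi_1=0$ when $|\arg z-\pi|\le1/2$. Put $\chi_2(z)=\chi_1(-z)$ and
$$
U:=g(z)-\nu\Gamma(z)-(\nu+\eps)\sum_{j=1}^2\chi_j(z)y_j^2 .
$$
For $|z|\le1/2$, we then have
$$
G=J-(\nu+\eps)\sum_j\chi_jy_j^2,\qquad J:=g(z)+\nu\KL(m|p_z).
$$

\begin{Lem}\label{saddles}
For small $a$, every $p_z$ with $|z|=a$ is a saddle, and the one with $z=a$ has nullity at most two.
\end{Lem}

\begin{proof}
At these points $\delta G$ is constant. By \eqref{PhiG}, they are stationary, with Hessian $\rho G''+G''AG''$, where
$$
\langle G''h,h\rangle=\nu\int\frac{h^2}{p_z}-\nu D^2\Gamma(z)\big[\langle h,\phi\rangle,\langle h,\phi\rangle\big]-2(\nu+\eps)\sum_j\chi_j(z)\langle h,\cos jx\rangle^2 .
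$$
As $a\downarrow0$, this Hessian differs by $o(1)$, in the operator norm from $H^1$ to $H^{-1}$ and uniformly in $z$, from an operator that is diagonal in the trigonometric basis. On a mode of frequency $l$, that operator has the eigenvalue $2\pi\gamma(\rho+l^2\gamma)$. Here $\gamma=0$ on $\cos4x$ and $\sin4x$, $\gamma=\nu-(\nu+\eps)\chi_j(z)$ on $\cos jx$ for $j=1,2$, and $\gamma=\nu$ on all other modes.

At each point of the circle, $\chi_j=1$ for some $j$. The corresponding eigenvalue is $-2\pi\eps(\rho-j^2\eps)<0$. At $z=a$ we have $(\chi_1,\chi_2)=(1,0)$, so the diagonal operator has nullity two. The lemma follows by perturbation.
\end{proof}

\subsection{The dynamics}

Write $m=\frac1{2\pi}+w_0+w_1+w_2$, where $w_0$, $w_1$, and $w_2$ have frequencies in $4\Z\setminus\{0\}$, $2\Z+1$, and $4\Z+2$, respectively. Put $N_j=\|w_j\|_{-1}^2$ for $j=1,2$. Then $y_j^2\le\pi\|w_j\|_0^2$ and $y_j^2\le4\pi N_j$. Let $\mathcal O'\subset\cP^2_+$ be defined by
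$$
|\theta-\theta_0|<\tfrac14,\qquad|s|<1,\qquad Je^\theta<\tfrac32,\qquad N_1+N_2<\delta^2 .
$$
This set is open for the uniform norm. It contains the density $p_z$ with $(\theta,s)=(\theta_0,0)$.

\begin{Prop}\label{spiral}
The parameters can be chosen so that every solution of \eqref{MV} from $\mathcal O'$ has infinite length and limit set $\{p_z:|z|=a\}$.
\end{Prop}

\begin{proof}
Let $[0,t^*)$ be the maximal interval on which
\begin{equation}\label{boot}
\theta>\theta_0-1,\qquad|s|<1,\qquad|y|<e^{-2\theta}.
\end{equation}
It is nonempty for small $\delta$. The estimates in Steps 1--4 refer to this interval.

\emph{Step 1. Dissipation.} Let $S^2=\int|\partial_x\delta J|^2m$. Up to a constant, $\delta J=\nu\log(m/\tilde p)$, where $\tilde p\propto e^{(\beta(z)-\nabla g/\nu)\cdot\phi}$ is bounded above and below. The logarithmic Sobolev inequality on $\T$ is stable under bounded perturbations \cite[Section 5.1]{BGL}. Since $m(\phi)=p_z(\phi)$, it yields
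\begin{equation}\label{lsi}
S^2\ge c\,\KL(m|\tilde p)=c\big(\KL(m|p_z)+\KL(p_z|\tilde p)\big)\ge c\big(\KL(m|p_z)+|\nabla g|^2\big).
\end{equation}
In particular, $S\ge ce^{-\theta}/a$ by \eqref{gradg}. For large $\theta_0$, it follows that $\|\partial_x\delta(G-J)\|_\infty\le C|y|/a\le S/2$. Therefore \eqref{MV} gives
\begin{equation}\label{diss}
\dot J\le-\tfrac12S^2,\qquad|\dot\theta|\le|\dot z|/a\le6S/a .
\end{equation}

\emph{Step 2. The solution stays in the valley.} Suppose that $Je^\theta=3/2$ at some time. Then $s^2+\nu e^\theta\KL(m|p_z)=1/2$. By \eqref{gradg} and \eqref{lsi}, either $S\ge c\theta^2e^{-\theta}/a$ or $S\ge ce^{-\theta/2}$. For large $\theta_0$, both cases give $S>12J/a$, and \eqref{diss} gives $\frac{\d}{\d t}\log(Je^\theta)<0$. Hence the level $3/2$ is never reached, and
\begin{equation}\label{valley}
1\le Je^\theta<\tfrac32,\qquad s^2<\tfrac12,\qquad\KL(m|p_z)\le Ce^{-\theta},\qquad\theta>\theta(0)-\log\tfrac32 .
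\end{equation}
The last inequality uses that $J$ decreases.

Next, $\dot J\le-cJ^2/a^2$, so
\begin{equation}\label{time}
t\le Ca^2e^{\theta(t)}.
\end{equation}
Conversely, suppose that $\theta$ goes from $\theta'$ to $\theta'+1$ during $[t_1,t_2]$. By \eqref{diss} and the Cauchy--Schwarz inequality, $1\le(6/a)\sqrt{2J(t_1)(t_2-t_1)}$. Hence
\begin{equation}\label{cross}
t_2-t_1\ge ca^2e^{\theta'}.
\end{equation}

\emph{Step 3. The transverse modes.} Write $\partial_x\delta U=b_0+b_1+b_2$, where $b_0$ has frequency four and
$$
b_j=-2(\nu+\eps)\chi_jy_j\,\partial_x\cos jx\qquad(j=1,2).
$$
By \eqref{gradg}, \eqref{boot}, \eqref{valley}, and Pinsker's inequality, $\|b_i\|_\infty+\|w_i\|_{L^1}\le Ca$ for $i=0,1,2$. Here we use that each $w_i$ is a fixed linear combination of translates of $m-\frac1{2\pi}$. Let $W_j$ be the mean-zero primitive of $w_j$. Sorting frequencies in \eqref{MV}, we find
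$$
\tfrac12\dot N_j=-\nu\|w_j\|_0^2+\frac{\nu+\eps}\pi\chi_jy_j^2+\mathcal E_j,
$$
where
$$
\mathcal E_1=\int W_1\big[(w_0+w_2)b_1+w_1(b_0+b_2)\big],\qquad\mathcal E_2=\int W_2\big[w_0b_2+w_2b_0+w_1b_1\big].
$$
For $j=1,2$, we have $\|W_j\|_\infty\le C\|w_j\|_0$ and $\|b_j\|_{C^1}\le C\sqrt{N_j}\le C\|w_j\|_0$. So every term of $\mathcal E_j$ is at most $Ca\|w_j\|_0^2$, except
$$
\int W_2w_1b_1=-\int W_1\,\partial_x(W_2b_1)\le CN_1\|w_2\|_0\le a\|w_2\|_0^2+CN_1^2/a .
$$
Take $a$ so small that $Ca\le\eps$, and note that $N_1\le C$. We obtain
\begin{equation}\label{Nj}
\dot N_1\le-\gamma_1N_1,\qquad\dot N_2\le-\gamma_2N_2+CN_1/a,
\end{equation}
where $\gamma_j(t)=\nu$ if $\chi_j(z(t))=0$, and $\gamma_j(t)=-16\eps$ otherwise.

\emph{Step 4. Damping prevails.} We claim that, if $\eps$ is small in terms of $\nu$, then
\begin{equation}\label{avg}
\int_0^\tau\gamma_1+\int_\tau^t\gamma_2\ge ca^2e^{\theta(t)}-C_0\qquad(0\le\tau\le t<t^*),
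\end{equation}
with $C_0$ independent of $\delta$ and of the initial density.

If $\theta(t)<\theta(0)+8\pi$, this follows from \eqref{time}. Otherwise, either $\theta$ crosses $[\theta(t)-8\pi,\theta(t)-4\pi]$ before time $\tau$, or it crosses $[\theta(t)-4\pi,\theta(t)]$ after time $\tau$. Each of these intervals contains, for each $j$, a unit interval on which $\chi_j=0$. By \eqref{cross}, the integrand in \eqref{avg} therefore equals $\nu$ for a time at least $ca^2e^{\theta(t)}$. The remaining times contribute at least $-16\eps t\ge-C\eps a^2e^{\theta(t)}$. This proves the claim.

Integrating \eqref{Nj} and using \eqref{avg}, we get
$$
|y|^2\le4\pi(N_1+N_2)\le C_1\delta^2(1+t)\exp\big(-ca^2e^{\theta(t)}\big),
$$
with $C_1$ independent of $\delta$. By \eqref{time}, the right side is at most $\frac14e^{-4\theta(t)}$ when $\delta$ is small.

\emph{Step 5. Conclusion.} Steps 2 and 4 improve all three inequalities in \eqref{boot}, and $\dot\theta$ is bounded. Hence $t^*=\infty$. By \eqref{time} and \eqref{valley}, we have $\theta\to\infty$, $|z|\to a$, and $\KL(m|p_z)\to0$. So $z$ winds infinitely often around the circle $|z|=a$, and the proposition follows.
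\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
For some small $t_0>0$, a solution of \eqref{MV} starting in $\mathcal O'$ is still in $\mathcal O'$ at time $t_0$. By uniqueness for \eqref{MV} and Lemma \ref{reg}(ii), the time-$t_0$ map is continuous from $\cP(\T)$ to $C^2$. Let $\mathcal O$ be the preimage of $\mathcal O'$ under this map. It is nonempty and weakly open. Proposition \ref{spiral} and Lemma \ref{saddles} give the result; the nullity at $z=a$ is at least two by Proposition \ref{conv}.

For $d>1$, apply $U$ and $\cF$ to the first marginal. That marginal solves \eqref{MV}. The limit points are stationary equilibria, so their densities are proportional to $e^{-\bar u/\nu}$ and depend only on $x_1$. At such a point, the Hessian splits into the one-dimensional Hessian and a positive definite form on the functions with zero first marginal. The index and the nullity are therefore unchanged.
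\end{proof}

\appendix

\section{Proof of Lemma \ref{reg}}\label{app:reg}

The control representation gives $\|u\|_\infty\le\|f\|_\infty/\rho$ and $\|\nabla u\|_\infty\le\|\nabla_xf\|_\infty/\rho$. The optimal drift is thus bounded, and $\dBL(\mu_s,\mu_t)\le C|t-s|^{1/2}$. By Assumption \ref{asm}, the map $\mu\mapsto f(\cdot,\mu)\in C^1$ is Lipschitz. Hence $f(x,\mu_t)$ and $\nabla_xf(x,\mu_t)$ are Lipschitz in the parabolic metric. Apply the interior $L^p$ and Schauder estimates \cite[Chapter IV]{LSU} to the backward equation and to its spatial derivative. They bound $u$ and $\nabla u$ in the parabolic H\"older space $C^{5/4,5/2}$ on $[0,\infty)\times\T^d$.

The Cole--Hopf variable $\psi=me^{u/(2\nu)}$ solves
$$
\partial_t\psi=\nu\Delta\psi-W\psi,\qquad W=\frac{f(x,\mu_t)-\rho u}{2\nu},
$$
where $W$ and $\nabla W$ are bounded in $C^{1/4,1/2}$. The mass of $\psi_t$ is bounded above and away from zero. For each $\tau>0$, comparison with the heat equation on $[t-\tau,t]$ gives uniform positive upper and lower bounds for $\psi_t$ when $t\ge\tau$. Schauder estimates then bound $\psi$ and $\nabla\psi$ in $C^{5/4,5/2}$ for $t\ge2\tau$. If $m_0\in\cP^2_+$, Duhamel's formula bounds $\|\psi_t\|_{C^1}$ on $[0,1]$ by $C\|m_0\|_{C^2}$. This proves (i).

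By these bounds and the Arzel\`a--Ascoli theorem, every sequence of equilibria has a subsequence along which $\bmu$, $u$, and $m$ converge in the senses required in (ii). The limit solves \eqref{MFG} with bounded $u$, so it is an equilibrium. Since $\bmu$ determines $u$ and $m$, (ii) follows. \qed

\section{Proof of Lemma \ref{uc}}\label{app:uc}

Let $\varphi(t)=\tau(t-\delta)^2/2$ on $[0,\delta]$. For $y\in W^{1,2}_0(0,\delta)$, $\lambda\in\R$, and $\tilde y=e^\varphi y$, an integration by parts gives
$$
\int_0^\delta e^{2\varphi}|\dot y-\lambda y|^2=\int_0^\delta\Big(|\dot{\tilde y}|^2+\big((\dot\varphi+\lambda)^2+\tau\big)|\tilde y|^2\Big).
$$
Since $|\dot\varphi|\le\tau\delta$, we have $1+|\lambda|\le2\delta((\dot\varphi+\lambda)^2+\tau)$ whenever $\tau\delta\ge1+1/(4\delta)$.

Let $\vartheta$ be a smooth cutoff that equals one on $[0,\delta/2]$ and vanishes at $\delta$. Apply the above to each Fourier coefficient of $\vartheta w_\pm$, and sum. This gives
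$$
\int_0^\delta e^{2\varphi}\|\vartheta w_\pm\|_{W^{1,2}}^2\le C_\nu\delta\int_0^\delta e^{2\varphi}\|(\partial_t\pm\nu\Delta)(\vartheta w_\pm)\|_{L^2}^2 .
$$
Choose $\delta$ small, depending only on $\nu$ and the constant in the hypothesis. All terms on the right can then be absorbed, except those containing $\dot\vartheta$. Since $\varphi$ decreases,
$$
\sum_\pm\int_0^{\delta/2}e^{2\varphi}\|w_\pm\|_{W^{1,2}}^2\le C'e^{2\varphi(\delta/2)},
$$
with $C'$ independent of $\tau$. Letting $\tau\uparrow\infty$ shows that $w_\pm=0$ on $[0,\delta/2]$. Iterating proves the lemma. \qed

\end{document}
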